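\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\bx}{\mathbf x}
\newcommand{\bb}{\mathsf b}
\newcommand{\eps}{\varepsilon}

\title{On the intersection of two critical branching random walks in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the ranges of two independent critical branching random walks on $\Z^8$ share more than $t$ points with probability $\exp(-(\kappa+o(1))\sqrt t)$, and we compute $\kappa$ in closed form. Eight is the critical dimension, where even the exponent was left open by Asselah and Schapira. For two trees conditioned to be infinite, we find the rate function of the intersection inside a large ball, and show that it has a phase transition. The proofs combine a multiscale analysis of tree diagrams with a sharp solvability criterion for a semilinear equation on $\R^8$.\\
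MSC 2020 \emph{subject classifications.} 60J80, 60F10, 60K35.
\end{abstract}

\section{Introduction}
Large deviations for the overlap of two random walks have been studied by Khanin, Mazel, Shlosman and Sinai~\cite{KMSS}, van den Berg, Bolthausen and den Hollander~\cite{BBH}, Chen and M\"orters~\cite{CM}, and Asselah and Schapira~\cite{AS23}, and in the critical dimension by Castell~\cite{Cas}. In~\cite{AS24}, Asselah and Schapira turned to tree-like sets. For two critical branching random walks (BRWs), they showed that the number of common points has a polynomial tail if $d\le 7$, and a stretched exponential tail with exponent $1-4/d$ if $d\ge 9$. In dimension eight they placed the exponent between $1/3$ and $1/2$, and left open both its value and the strategy followed by the walks. We show that the exponent is $1/2$, and we find the constant in the exponential explicitly.

As in K\"onig and M\"orters~\cite{KM}, we compute high moments of the intersection. Our starting point is an expansion in tree diagrams of the kind used in~\cite{AN,AHJ,AS24}. The difficulty is that dimension eight is scale invariant, so that two mechanisms contribute to the $n$-th moment at the same order $(n!)^2$. The $n$ points may form one dense cloud on a single scale. They may also form a hierarchy of small clusters spread over order $n$ scales. Both mechanisms must be evaluated with their exact constants. The same competition is known in $\varphi^4_4$ field theory as that of instantons and renormalons, and the idea of sorting diagrams by scales comes from there~\cite{dCR,MNRS}.

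\subsection{Main results: case of two critical trees}
Let $\mu$ be an offspring law with mean one, variance $\sigma^2>0$, and a finite exponential moment. Let $\cR_c$ be the range of the simple random walk on $\Z^8$ indexed by a Galton--Watson tree with this law. It starts from $z$ under $\PP_z$, and $\PP=\PP_0$. Let $g$ be the Green's function of the simple random walk. By a theorem of Zhu~\cite{Zhu}, the limit
\begin{equation}\label{zhu}
\bb=\lim_{|z|\to\infty}\frac{\PP_z(0\in\cR_c)}{g(z)}
\end{equation}
exists and is positive. It is the branching capacity of a point.

\begin{theorem}\label{thm.main}
Let $\cR_c$ and $\widetilde\cR_c$ be independent ranges of critical BRWs on $\Z^8$. Then
$$\lim_{t\to\infty}\frac1{\sqrt t}\log\PP\big(|\cR_c\cap\widetilde\cR_c|>t\big)=-\kappa,\qquad\text{with}\quad \kappa=\frac{\sqrt{30}\,\pi^2}{20\,\sigma^2\,\bb}.$$
\end{theorem}

\subsection{Extension to infinite trees}
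Let $\cR_\infty$ be the range of the walk indexed by Kesten's tree. This tree has an infinite spine whose vertices reproduce according to the size-biased law, and all children off the spine start independent critical trees. Two such ranges in $\Z^8$ meet infinitely often; see~\cite{Bar} for non-intersection probabilities. We therefore count their common points in a ball.

\begin{theorem}\label{thm.infinite}
Let $\cR_\infty$ and $\widetilde\cR_\infty$ be independent. For every $y>0$,
$$\lim_{R\to\infty}\frac{-1}{\log R}\log\PP\Big(|\cR_\infty\cap\widetilde\cR_\infty\cap B(0,R)|>\Big(\frac{y\log R}{\kappa}\Big)^2\Big)=
\begin{cases}\frac5{16}\,y^2&\text{if }y\le 8/5,\\[2pt] y-\frac45&\text{if }y\ge 8/5.\end{cases}$$
\end{theorem}

Heuristically, only the hierarchy is used below the threshold $8/5$. Above it a dense cloud appears, and the hierarchy gains a factor $R^{4/5}$. Two critical trees must pay $R^{-4}$ to reach distance $R$. Since $4/5<4$, the cloud alone determines the rate in Theorem~\ref{thm.main}.

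\subsection{A sharp solvability criterion}
Let $G(x)=|x|^{-6}/(2\pi^4)$ be the Green's function of $-\Delta$ on $\R^8$. For $\varphi\ge0$, set
$$v_1=G*\varphi,\qquad v_k=\frac12\sum_{j=1}^{k-1}G*(v_jv_{k-j}),\qquad v[\varphi]=\sum_{k\ge1}v_k.$$
Then $v[\varphi]$ solves $v=G*(\varphi+v^2/2)$, and lies below every nonnegative supersolution. Put
$$\lambda_*=\frac{32\sqrt{30}}5\,\pi^2,\qquad u(x)=(1+|x|^2)^{-3}.$$

\begin{theorem}\label{thm.pde}
Let $\varphi\in L^2(\R^8)$ be nonnegative.
\begin{itemize}
\item[$(i)$] If $\|\varphi\|_2<\lambda_*$, then $\|v[\varphi]\|_4$ is bounded by an absolute constant.
\item[$(ii)$] If $\int u\varphi>\lambda_*\|u\|_2$, then $v[\varphi]$ is infinite everywhere.
\end{itemize}
\end{theorem}

General solvability criteria for this equation are due to Baras and Pierre~\cite{BP} and to Kalton and Verbitsky~\cite{KV}. Part $(ii)$ is a test function argument as in~\cite{BP}. The new point is that the explicit function $u$ is optimal.

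\subsection{An application to critical percolation}
High-dimensional critical clusters are expected to intersect like BRWs, and results of this kind appear in~\cite{Sch}. Our upper bound applies to them, and improves the exponent $1/3$ of~\cite{AS24}.

\begin{corollary}\label{cor.perco}
Consider Bernoulli bond percolation on $\Z^8$, and assume that $\PP(0\leftrightarrow x)\le (A+o(1))G(x)$ as $|x|\to\infty$, for some $A>0$. Then two independent clusters of the origin satisfy
$$\limsup_{t\to\infty}\frac1{\sqrt t}\log\PP\big(|\mathcal C_0\cap\widetilde{\mathcal C}_0|>t\big)\le-\frac{2\lambda_*}{A^2}.$$
\end{corollary}

The hypothesis holds at criticality for sufficiently spread-out lattices~\cite{HHS}. We do not prove a lower bound for percolation.

\subsection*{Plan of the paper}
Section~\ref{sec.prelim} reduces hitting probabilities to sums of diagrams. Theorem~\ref{thm.pde} is proved in Section~\ref{sec.pde}. Section~\ref{sec.block} bounds diagrams that use few scales, and Section~\ref{sec.scales} combines all scales. Section~\ref{sec.lower} gives lower bounds on diagrams, and Section~\ref{sec.end} concludes.

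\section{Preliminaries}\label{sec.prelim}
We use the constants
$$q=256\,\sigma^2\bb,\qquad\gamma=\frac1{1536\,\pi^4},\qquad\text{so that}\qquad\kappa=\frac{2\lambda_*}q,\qquad\gamma\lambda_*^2=\frac45.$$
Recall that $g\sim16\,G$ at infinity, that $G*G(x)=|x|^{-4}/(16\pi^4)$, and that the unit sphere has area $\pi^4/3$. In particular
\begin{equation}\label{bubble}
\int_{r\le|x|\le r'}(G*G)^2=2\gamma\log(r'/r).
\end{equation}
The notation $o(\cdot)$ refers to $n\to\infty$, where $n$ is the order of the moment being computed.

\subsection{Diagrams}
A \emph{diagram} on $\bx=(x_1,\dots,x_n)\in(\Z^8)^n$ is a rooted unordered binary tree with leaves labelled $1,\dots,n$, together with a position in $\Z^8$ for each vertex, leaf $i$ being placed at $x_i$. We call the root the \emph{top} vertex. The weight of a diagram for a symmetric kernel $H$ is the product of $H(a-b)$ over its $2n-2$ edges $\{a,b\}$. Let $M_H(\bx)$ be the total weight. Let $M^z_H(\bx)$ be the total weight when one more edge joins $z$ to the top vertex.

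To handle these sums, we consider nonnegative functions of subsets $I\subset\{1,\dots,n\}$, with the product
$$(ab)(I)=\sum_{I'\subset I}a(I')\,b(I\setminus I').$$
We write $a\preceq b$ for the pointwise order, which the product preserves. Apart from the unit $1$, all such functions are taken to vanish at $\emptyset$. Let $\phi_y(I)=1$ if $I=\{i\}$ with $x_i=y$, and $\phi_y(I)=0$ otherwise. Splitting at the top vertex shows that $v_z(I)=M^z_H(\bx_I)$ satisfies
\begin{equation}\label{rec}
v=H*(\phi+v^2/2),\qquad M_H(\bx_I)=\sum_y(\phi_y+v_y^2/2)(I).
\end{equation}
In an equation of this type, the value of the right side at $I$ involves the unknown only on proper subsets of $I$. By induction on $|I|$, the solution is unique, lies above every subsolution, and lies below every supersolution.

\subsection{Some Green's function estimates}
Fix $\eps\in(0,1/100)$ and a large number $N$, and set
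$$h(s)=\frac{1+\eps}{2\pi^4}(s+N)^{-6}+N^9(s+N)^{-7},\qquad G_\rho(x)=h(|x|\vee\rho)\quad(\rho\ge1).$$
Constants $c,C$ may depend on $\mu$, $\eps$ and $N$. We have $h(s)\asymp(1+s)^{-6}$ and $0\le-h'/h\le7/(s+N)$. Moreover $h(s)\ge\frac N2(1+s)^{-6}$ for $s\le N^2$, and $h(1)\ge N$. Consequently,
\begin{equation}\label{dom}
\text{if $\tau$ is bounded and $\tau\le(1+o(1))G$ at infinity, then $\tau\le G_1$ for $N$ large.}
\end{equation}

Say that a kernel $H(x)=\chi(|x|)\le G_\rho(x)$ is \emph{regular at scale $\rho$} if $\chi$ is positive, locally Lipschitz, and $0\le-\chi'/\chi\le14/(s\vee\rho)$. The kernel $G_\rho$ is an example. With $k_\rho(x)=(|x|\vee\rho)^{-4}$, a regular kernel satisfies $H*H\le Ck_\rho$, and
\begin{gather}
|\log H(x+y)-\log H(x)|\le\frac{14|y|}{\rho\vee(|x|-|y|)},\label{flat}\\
H(a-z)H(z-b)\le C\,H(a-b)\big(H(a-z)+H(z-b)\big).\label{3G}
\end{gather}
The last bound holds because $|a-z|$ or $|z-b|$ is at least $|a-b|/2$.

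\begin{lemma}\label{lem.leaf}
Let $H$ be regular at scale $\rho$. For any $m$-tuple $\bx$ and any $K\ge1$,
$$M_H(\bx,y)\le Cm\rho^{-4}M_H(\bx),\qquad\|M_H(\bx,\cdot)\|_{\ell^2(B(0,\rho e^K))}\le Cm\sqrt K\,M_H(\bx).$$
The same holds if all vertices are confined to a given set.
\end{lemma}
\begin{proof}
A diagram on $(\bx,y)$ comes from a unique diagram on $\bx$, by creating a vertex $z$ on an edge or above the top, and joining $z$ to $y$. Sum over $z$ and use~\eqref{3G}. The weight is multiplied by at most $C\sum_ak_\rho(a-y)$, where $a$ runs over the $2m-1$ old vertices. Finally $\sum_{y\in B(0,\rho e^K)}k_\rho(a-y)^2\le CK$ for every $a$.
\end{proof}

\subsection{Comparison with branching random walks}
Let $P$ be the transition operator of the simple random walk, $f$ the generating function of $\mu$, and $\mu_k=f^{(k)}(1)/k!$. Then $\mu_2=\sigma^2/2$, and $\mu_k$ grows at most exponentially.

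\begin{lemma}\label{lem.upper}
If $N$ is large enough, then for all distinct $x_1,\dots,x_n$,
$$\PP_z(\bx\subset\cR_c)\le C((1+\eps)q)^nM^z_{G_1}(\bx),\qquad\PP(\bx\subset\cR_\infty)\le((1+\eps)q)^nM_{G_1}(0,\bx).$$
\end{lemma}
\begin{proof}
Let $p_z(I)=\PP_z(\bx_I\subset\cR_c)$. If $|I|\ge2$ and $\bx_I\subset\cR_c$, some particle has a subtree that covers $\bx_I$, while the subtree of none of its children does. The set $I$ is then split into at least two parts, among the particle itself and its children. Hence, on such sets $I$,
\begin{equation}\label{union}
p\preceq g*\Big(\sum_{k\ge2}\mu_k(Pp)^k+\phi\sum_{k\ge1}\mu_k(Pp)^k\Big).
\end{equation}
Let $V$ solve $V=16\,G_1*\big(\bb\phi+\frac12(1+\eps)\sigma^2V^2\big)$. By~\eqref{zhu} and~\eqref{dom}, we have $g\le16\,G_1$, and $p\preceq V$ on singletons. Also
$$PV\preceq e^{7/N}V,\qquad\phi\preceq O(1/N)\,V,\qquad V^2\preceq O(1/N)\,V,$$
with implied constants depending only on $\mu$. The last two bounds use $G_1(0)\ge N$. So with $V$ in place of $p$, the bracket in~\eqref{union} is $\preceq(\sigma^2/2+O(1/N))V^2$. By induction $p\preceq V$. Counting edges and vertices in~\eqref{rec} gives the first bound.

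Let $p^\infty_z(I)=\PP_z(\bx_I\subset\cR_\infty)$. The range $\cR_\infty$ visits each point finitely often, so there is a last spine vertex whose subtree covers $\bx_I$. The number of its children off the spine has generating function $f'$. Hence
$$p^\infty\preceq g*\Big[\Big((1+\phi)\sum_{k\ge0}(k+1)\mu_{k+1}(Pp)^k-1\Big)(1+Pp^\infty)\Big].$$
The first factor is $\preceq(\sigma^2+O(1/N))V$. Thus $p^\infty\preceq U$, where $U=16\,G_1*\big((1+\eps)\sigma^2V(1+U)\big)$. Iterating this equation describes the diagrams on $(0,\bx)$ along the path from the leaf $0$ to the top. This gives the second bound.
\end{proof}

From now on $N$ is fixed so that Lemma~\ref{lem.upper} holds.

\begin{lemma}\label{lem.lower}
Let $L\ge n$. Let $T(\bx)$ be the total weight, for the kernel $G$, of the diagrams on $\bx=(x_1,\dots,x_n)$ whose vertices lie in $B(0,L)$ at mutual distances at least $n$. Then, uniformly in $\bx$, $L$, and $2L\le|z|\le4L$,
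$$\PP_z(\bx\subset\cR_c)\ge L^{-6}(q-o(1))^n\,T(\bx),\qquad\PP(\bx\subset\cR_\infty)\ge L^{-4}(q-o(1))^n\,T(\bx).$$
\end{lemma}
\begin{proof}
We may assume that the points of $S=\{x_1,\dots,x_n\}$ are at mutual distances at least $n$. Let $\widetilde p_z(I)=\PP_z(\cR_c\cap S=\bx_I)$. Let $\mathfrak h(y)\le\sum_ig(y-x_i)$ be the probability that a BRW started from a uniform neighbor of $y$ hits $S$. Keep only the cases where exactly one or exactly two children lead to $S$. Outside $S$, this gives
$$\widetilde p\succeq f'(1-\mathfrak h)\,P\widetilde p+\tfrac12f''(1-\mathfrak h)\,(P\widetilde p)^2.$$
Set $\mathfrak k=1-f'(1-\mathfrak h)$ outside $S$, and $\mathfrak k=1$ on $S$. Then $\mathfrak k\le C\sum_ig(\cdot-x_i)$. With $\widetilde g=\sum_{j\ge0}((1-\mathfrak k)P)^j$, iteration yields
\begin{equation}\label{lowrec}
\widetilde p_z\succeq\tfrac12\sum_{y\notin S}\widetilde g(z,y)\,f''(1-\mathfrak h(y))\,(P\widetilde p)_y^2.
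\end{equation}
Let $z$ and $y$ be at distance at least $n-1$ from $S$. The resolvent identity gives $g-\widetilde g\le g\,\mathfrak k\,g$. So by~\eqref{3G}, $\widetilde g(z,y)\ge(1-Cn^{-3})g(z-y)$. Also $f''(1-\mathfrak h(y))\ge\sigma^2-o(1)$. By~\eqref{zhu}, Lemma~\ref{lem.upper} and~\eqref{3G},
$$\widetilde p_z(\{i\})\ge\PP_z(x_i\in\cR_c)-\sum_{j\ne i}\PP_z(x_i,x_j\in\cR_c)\ge(\bb-o(1))\,g(z-x_i).$$
Iterate~\eqref{lowrec}, keeping only the diagrams counted in $T$. Each edge gives $(16-o(1))G$, each leaf gives $\bb-o(1)$, and each internal vertex gives $\sigma^2-o(1)$. The edge from $z$ to the top gives at least $cL^{-6}$. This proves the first bound.

With probability at least $c$, the spine has $cL^2$ vertices in $\{2L+1\le|z|\le4L-1\}$. Each of them independently has a child off the spine with probability at least $c$. The minimum of $\PP_z(\bx\subset\cR_c)$ over $2L\le|z|\le4L$ is at most $CL^{-6}$. So $\PP(\bx\subset\cR_\infty)$ is at least $cL^2$ times this minimum.
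\end{proof}

\section{Proof of Theorem~\ref{thm.pde}}\label{sec.pde}
We start with $(ii)$. Let $w=48(1+|x|^2)^{-2}$. Then $-\Delta u=uw$, so $u=G*(uw)$. Suppose that $v=v[\varphi]$ is finite at some point $z$. Since $u\le C_zG(z-\cdot)$, we get $\int uv^2<\infty$. By Fubini's theorem,
$$\int u\,(\varphi+v^2/2)=\int uwv\le\frac12\int uv^2+\frac12\int uw^2.$$
The formula $\int(1+|x|^2)^{-s}dx=\pi^4\Gamma(s-4)/\Gamma(s)$ gives $\frac12\int uw^2=\frac{16}5\pi^4=\lambda_*\|u\|_2$. This proves $(ii)$.

We turn to $(i)$. For $\psi\ge0$, the integral $\int\psi\,v_k$ is a sum of integrals of products of $\psi$, $\varphi$ and $G$, evaluated at variables or their differences. By the inequality of Brascamp, Lieb and Luttinger~\cite{BLL}, it does not decrease when $\psi$ and $\varphi$ are replaced by their symmetric decreasing rearrangements. By duality we may therefore assume that $\varphi$ is radial.

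Write $\varphi(x)=|x|^{-4}\Phi(s)$ and $v(x)=|x|^{-2}V(s)$, with $s=\log|x|$. The equation becomes
\begin{equation}\label{ode}
V=\mathsf k*(\Phi+V^2/2),\qquad\mathsf k(s)=\tfrac16\min(e^{2s},e^{-4s}).
\end{equation}
Here $\mathsf k$ is the Green's function of $-\partial^2-2\partial+8$ on $\R$. Set $S_*=9216/5$. The hypothesis reads $\int\Phi^2<2S_*$, and $\|v\|_4^4=\frac{\pi^4}3\int V^4$.

For $V\in H^2(\R)$, define
$$J(V)=\int\big(-V''-2V'+8V-V^2/2\big)^2,\qquad E=V''-4V+V^2/2.$$
The function squared in $J$ is $-E+4V-2V'$. Moreover $\int EV'=\int VV'=0$, and $\int EV=\int(V^3/2-V'^2-4V^2)$. Hence
\begin{equation}\label{identity}
J(V)=\int E^2+12\int(V'^2+4V^2)-4\int V^3.
\end{equation}
We use the sharp inequality of Sz.-Nagy~\cite{Nagy}, in the form
\begin{equation}\label{nagy}
\int(V'^2+4V^2)\ge\tfrac12S_*^{1/3}\|V\|_3^2,\qquad V\in H^1(\R).
\end{equation}
Equality holds for $12/\cosh^2s$, which solves $E=0$ and whose cube has integral $S_*$. Combining~\eqref{identity} and~\eqref{nagy},
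\begin{equation}\label{barrier}
\|V\|_3^3=S_*\quad\Longrightarrow\quad J(V)\ge2S_*.
\end{equation}
Let $e(V)$ be the bottom of the spectrum of $-\partial^2+9-V$. The linearized operator is
$$\mathcal L=-\partial^2-2\partial+8-V,\qquad\text{and}\qquad\mathcal L(e^{-s}F)=e^{-s}(-F''+9F-VF).$$

\begin{lemma}\label{lem.fold}
If $V\in H^2$, $\|V\|_3^3\le S_*$ and $J(V)<2S_*$, then $e(V)>0$.
\end{lemma}
\begin{proof}
Let $\mathcal K=\{V\in H^2:\|V\|_3^3\le S_*,\ e(V)\le0\}$, and suppose that $\inf_{\mathcal K}J<2S_*$. By~\eqref{identity}, a minimizing sequence $(V_k)$ is bounded in $H^2$. Translate $V_k$ so that its ground state $F_k$ satisfies $F_k(0)=\max F_k=1$. Along a subsequence, $V_k\to V$ weakly in $H^2$ and $e(V_k)\to e\le0$. Also $F_k$ converges locally to a bounded nonzero solution of $-F''+(9-V)F=eF$. Since $V$ vanishes at infinity, this solution decays exponentially. Thus $V\in\mathcal K$, and $V$ is a minimizer by weak lower semicontinuity. We have $V\ne0$, and $\|V\|_3^3<S_*$ by~\eqref{barrier}.

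We claim that $J'(V)=0$. This is clear if $e(V)<0$. If $e(V)=0$, the ground state $F$ and its first two derivatives are $O(e^{-2|s|})$. So $\psi_0=e^{-s}F$ lies in $H^2$ and $\mathcal L\psi_0=0$, which gives $J'(V)\psi_0=0$. Given $\psi\in H^2$, choose $C$ such that $\int(\psi+C\psi_0)F^2>0$. Then $V+t(\psi+C\psi_0)\in\mathcal K$ for small $t>0$. Hence $J'(V)\psi\ge0$ for all $\psi$, and the claim follows.

Differentiating~\eqref{identity} gives $J'(V)\psi=-2\int E\,(-\psi''+16\psi-V\psi)$. By~\eqref{nagy}, scaling, and H\"older's inequality,
$$\int(\psi'^2+16\psi^2)\ge2^{2/3}S_*^{1/3}\|\psi\|_3^2\ge2^{2/3}\int|V|\psi^2.$$
So $-\partial^2+16-V$ maps $H^2$ onto $L^2$, and therefore $E=0$. Then $\int(V'^2+4V^2)=\frac12\int V^3$, and~\eqref{nagy} forces $\|V\|_3^3\ge S_*$. This is a contradiction.
\end{proof}

Let $V_\theta$ be the minimal solution of~\eqref{ode} with source $\theta\Phi$. It is a power series in $\theta$ with nonnegative coefficients. Let $\theta_*$ be the supremum of the $\theta\le1$ for which $V_\theta\in L^2$. For such $\theta$, equation~\eqref{ode} shows that $V_\theta\in H^2$ and $J(V_\theta)=\theta^2\int\Phi^2<2S_*$. By continuity and~\eqref{barrier}, $\|V_\theta\|_3^3<S_*$ for $\theta<\theta_*$. Then~\eqref{identity} gives $12\int(V_\theta'^2+4V_\theta^2)\le6S_*$. By monotone convergence, $V=V_{\theta_*}$ lies in $L^2$ and $\|V\|_3^3\le S_*$. So it obeys the same bound in $H^1$, and $e(V)>0$ by Lemma~\ref{lem.fold}.

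If $\psi\in H^2$ and $\mathcal L\psi=0$, then $F=e^s\psi$ solves $-F''+(9-V)F=0$ and is $O(e^{|s|})$. It must then decay exponentially, so it is zero because $e(V)>0$. As $\mathcal L:H^2\to L^2$ is a compact perturbation of an isomorphism, it is invertible. By the inverse function theorem,~\eqref{ode} has an $H^2$ solution with source $\theta\Phi$ for $\theta$ slightly above $\theta_*$. This solution is nonnegative since $\mathsf k\ge0$, so it dominates $V_\theta$. Hence $\theta_*=1$, and the $H^1$ bound proves $(i)$.\hfill$\square$

\section{Diagrams with few scales}\label{sec.block}
Let $n$ be large, and set
$$K_0=\log^2n,\qquad K=2K_0\lceil\log^3n\rceil,\qquad\zeta_0=((1-7\eps)\lambda_*)^{-2}.$$
Let $W_\rho(\bx)$ be the total weight, for the kernel $G_\rho$, of the diagrams with all vertices in $B(0,\rho e^K)$. Define
$$a_m=\sup_{\rho\ge1}\frac1{m!}\sum_{x_2,\dots,x_m}W_\rho(0,x_2,\dots,x_m)^2.$$
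In this section and the next, sums and $\ell^2$ norms of diagram weights run over tuples of distinct points.

\begin{proposition}\label{prop.block}
For $n$ large, $a_2\le(1+2\eps)^4\gamma K+C$, and $a_m\le(CKm)^{m-1}$ for all $m$. Moreover,
$$a_m\le m!\,\zeta_0^m\qquad\text{for }n^{1/10}\le m\le n.$$
\end{proposition}

Fix $\rho$, and a lattice cube $Q_0\supset B(0,2\rho e^K)$ whose side is a power of two and at most $C\rho e^K$. Let $W$ be the total weight, for $G_\rho$, of the diagrams with all vertices in $Q_0$. We first test $W$ against product functions. The scalar product below runs over all tuples.

\begin{lemma}\label{lem.test}
There is $\eta>0$, depending only on $\eps$ and $N$, such that for all $m$ and all $\varphi:Q_0\to[0,\eta]$ with $\|\varphi\|_2\le1$,
$$\langle\varphi^{\otimes m},W\rangle\le C|Q_0|^{1/2}\,m!\,((1-6\eps)\lambda_*)^{-m}.$$
\end{lemma}
\begin{proof}
Extend $\varphi$ to $\R^8$ as a function constant on unit cubes. Replace each lattice sum by an integral over unit cubes. The kernel is then at most $(1+2\eps)(G+G')$, where $G'=C\mathbf 1\{|x|\le C\}$. Let $\lambda=(1-\eps)^2\lambda_*$. It suffices to find $v\ge0$ with $\|v\|_4\le C$ and
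\begin{equation}\label{super}
v\ge(G+G')*(\lambda\varphi+v^2/2).
\end{equation}
Indeed, we then get
$$\sum_m\frac{\lambda^m}{(1+2\eps)^{2m}\,m!}\langle\varphi^{\otimes m},W\rangle\le\int_{Q_0+[0,1)^8}(\lambda\varphi+v^2/2)\le C|Q_0|^{1/2}.$$

Let $w=v[(1-\eps)\lambda_*\varphi]=\sum_kw_k$, and $\psi=(1-\eps)\lambda_*\varphi+w^2/2$. By convexity of the square, $v=(1-\eps)w+\eps w'$ satisfies~\eqref{super} as soon as
$$w'=\eps^{-1}G'*\psi+(G+G')*(w'^2/2).$$
Convolution by $G+G'$ maps $L^2$ to $L^4$, by the Hardy--Littlewood--Sobolev inequality. So this equation has a small nonnegative solution in $L^4$ when $\|G'*\psi\|_4$ is small enough.

It remains to check that $\|G'*\psi\|_4\to0$ as $\eta\to0$, uniformly in $\varphi$. First, $\|\varphi\|_4\le\eta^{1/2}$. Next, Theorem~\ref{thm.pde} gives $\|w_k\|_4\le C(1-\eps/2)^k$. Since $G$ maps $L^{8/3}$ to $L^8$, induction gives $\|w_k\|_8\le C_k\|\varphi\|_{8/3}\le C_k\eta^{1/4}$. Thus $w$ is the sum of a function small in $L^8$ and a function small in $L^4$. Young's inequality shows that $\|G'*w^2\|_4$ is small.
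\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.block}]
We have $W_\rho(0,x)\le G_\rho*G_\rho(x)$. This is at most $Ck_\rho(x)$ everywhere, and at most $(1+2\eps)^2\,G*G(x)$ for $|x|\ge C$. So the bound on $a_2$ follows from~\eqref{bubble}. The second bound follows by iterating Lemma~\ref{lem.leaf}.

Now let $n^{1/10}\le m\le n$, and let $\|\cdot\|$ be the $\ell^2$ norm over $m$-tuples of distinct points of $Q_0$. By translation invariance, $m!\,a_m\le C\sup_\rho|Q_0|^{-1}\|W\|^2$. It is therefore enough to show that
\begin{equation}\label{goal}
\|W\|\le e^{o(m)}|Q_0|^{1/2}\,m!\,((1-6\eps)\lambda_*)^{-m}.
\end{equation}

\emph{Step 1: cells.} Let $\delta=n^{-1/200}$. Each diagram defines a partition of $Q_0$ into dyadic \emph{cells}, as follows. Starting from $Q_0$, split a cube of side $s$ whenever $s>1\vee\delta\rho$ and more than $\delta m$ vertices lie within distance $s/\delta^2$ of it. There are at most $CK$ possible sides, and at most $C\delta^{-17}$ cubes of each side are split. So there are at most $D=CK\delta^{-17}$ cells, and at most $C^D$ possible partitions. Since $D\log n=o(m)$, we may fix the partition.

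Call a cell \emph{large} if its side $s$ exceeds $1\vee\delta\rho$. By construction,
\begin{equation}\label{count}
\text{at most $\delta m$ vertices lie within distance $s/\delta^2$ of any large cell of side $s$.}
\end{equation}
Call a leaf \emph{short} if it lies in a large cell, of side $s$ say, and its parent is within distance $s/\delta$ of it. Let $l=\lceil m/\sqrt{\log n}\rceil$.

\emph{Step 2: diagrams with at least $2l$ short leaves.} Such a diagram has a set $I$ of $l$ short leaves, no two of which are siblings. Fix $I$, at the cost of a factor $2^m$, and remove these leaves one at a time. Each removal preserves~\eqref{count}. It does not change the parents of the remaining leaves of $I$, and does not make two of them siblings.

By~\eqref{3G}, adding a short leaf at $y$, in a cell of side $s$, multiplies the weight by at most
$$C\sum_a\ \sum_{|z-y|\le s/\delta}G_\rho(a-z)\,G_\rho(z-y),$$
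where $a$ runs over the old vertices. The term of $a$ is always at most $Ck_\rho(a-y)$. It is at most $C\delta^2k_\rho(a-y)$ if $|a-y|>s/\delta^2$. By~\eqref{count} and the Cauchy--Schwarz inequality, the whole sum is at most
$$C\Big(\delta m\sum_ak_\rho(a-y)^2\Big)^{1/2}+C\delta^2\sum_ak_\rho(a-y).$$
Its $\ell^2$ norm in $y\in Q_0$ is thus at most $Cm\sqrt{\delta K}$. Remove the other leaves with Lemma~\ref{lem.leaf}. The contribution to $\|W\|$ is at most $|Q_0|^{1/2}m!\,(C\sqrt K)^m\delta^{l/2}$. This is negligible in~\eqref{goal}, since $\delta^{l/2}\le\exp(-m\sqrt{\log n}/400)$ and $\log K=O(\log\log n)$.

\emph{Step 3: diagrams with fewer than $2l$ short leaves.} There are $e^{o(m)}$ choices for the set $I$ of short leaves, so we fix it. By~\eqref{flat}, averaging the position of any other leaf over its cell changes the weight by a factor at most $1+C\delta$. After this averaging we drop all constraints, and remove the leaves of $I$ by Lemma~\ref{lem.leaf}. Write $m'=m-|I|$, and let $\Pi$ average each variable over its cell. The contribution to $\|W\|$ is at most
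$$e^{o(m)}\,(Cm\sqrt K)^{|I|}\,\|\Pi W\|\le e^{o(m)}\,\frac{m!}{m'!}\,\|\Pi W\|,$$
where the norm is now over $m'$-tuples of distinct points.

The value $\omega$ of $\Pi W$ depends only on the numbers $n_Q$ of points in the cells $Q$. As the points are distinct, $n_Q\le|Q|$. Given these numbers, put
$$\varphi=\sum_Q\Big(\frac{n_Q}{m'|Q|}\Big)^{1/2}\mathbf 1_Q,\qquad\mathcal M=\frac{m'!}{\prod_Qn_Q!}.$$
Then $\|\varphi\|_2=1$ and $\varphi\le(m')^{-1/2}\le\eta$. Furthermore,
$$\langle\varphi^{\otimes m'},W\rangle^2\ge\Big(\mathcal M\,\omega^2\prod_Q|Q|^{n_Q}\Big)\Big(\mathcal M\prod_Q(n_Q/m')^{n_Q}\Big).$$
The first factor bounds the contribution of these tuples to $\|\Pi W\|^2$. The second is the largest atom of a multinomial law, so it is at least $(m+1)^{-D}$. There are at most $(m+1)^D=e^{o(m)}$ choices of $(n_Q)$. Lemma~\ref{lem.test} now gives~\eqref{goal}.
\end{proof}

\section{Diagrams with many scales}\label{sec.scales}
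For $R\ge2$, define
$$Z_n(R)=\frac1{n!}\sum_{x_2,\dots,x_n\in B(0,R)}M_{G_1}(0,x_2,\dots,x_n)^2.$$
Lemma~\ref{lem.leaf} gives the crude bound
\begin{equation}\label{crude}
Z_n(R)\le(Cn\log R)^{n-1}.
\end{equation}
The following refinement is the key estimate of the paper.

\begin{proposition}\label{prop.main}
For every $\zeta>\zeta_0$, uniformly in $2\le R\le e^{n^2}$,
$$Z_n(R)\le e^{o(n)}\,n!\,\zeta^n\,R^{(1+9\eps)\gamma/\zeta}.$$
\end{proposition}

\subsection{Opening gaps between scales}
For $\theta\in\{1,\dots,\lceil\log^3n\rceil\}$ and $j\ge1$, set
$$r_j=e^{(j-1)K+(2\theta-1)K_0},\qquad\rho_j=r_je^{K_0},\qquad\rho_0=1.$$
The \emph{windows} $(r_je^{-K_0},\rho_j]$ are disjoint as $(\theta,j)$ varies. Given $\theta$, let $\widetilde h=h$ outside its windows, and in the $j$-th window let
$$\widetilde h(s)=\max\big\{h(\rho_j),\ h(s)\,(r_je^{-K_0}/s)^7\big\}.$$
Then $e^{-14K_0}h\le\widetilde h\le h$, and $\widetilde h=h(\rho_j)$ on $[r_j,\rho_j]$. The kernel $H_j(x)=\widetilde h(|x|\vee\rho_j)$ is regular at scale $\rho_j$.

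For each diagram with $n$ leaves, there is a $\theta$ such that at most $2n/\log^3n$ edges have their length in the windows of $\theta$. Therefore
\begin{equation}\label{shift}
M_{G_1}(\bx)\le e^{28n/\log n}\sum_\theta M_{H_0}(\bx).
\end{equation}
We fix $\theta$ from now on.

\subsection{Factorization across a gap}
Let $j\ge1$, and let $\bx$ consist of $m\le n$ distinct points. Link two indices when their points are within distance $2nr_j$. Let $I_1,\dots,I_k$ be the connected components, which we call \emph{clusters}. The \emph{center} $c_i$ of $I_i$ is its point of smallest index.

\begin{lemma}\label{lem.factor}
For $n$ large,
$$M_{H_{j-1}}(\bx)\le2e^2\,M_{H_j}(c_1,\dots,c_k)\prod_{i=1}^kW_{\rho_{j-1}}(\bx_{I_i}-c_i).$$
\end{lemma}
\begin{proof}
Write $r=r_j$, $\rho=\rho_j$ and $H=H_j$. The ratio $\rho/r$ exceeds every power of $n$. Let $B_i=B(c_i,4n^2r)$. For $\emptyset\ne A\subset I_i$, let $W_i(A)$ be the total weight, for $G_{\rho_{j-1}}$, of the diagrams on $\bx_A$ with all vertices in $B_i$. Set $W_i(A)=0$ for other sets $A$. Since $4n^2r\le\rho_{j-1}e^K$, it suffices to prove the bound with $W_i(I_i)$ as the $i$-th factor.

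\emph{Step 1: contraction.} We have $H_{j-1}\le H+G_{\rho_{j-1}}\mathbf 1\{|x|\le r\}$. Expand each edge accordingly as \emph{long} or \emph{small}. A connected component of small edges, possibly a single vertex, has diameter at most $2nr$. If it contains leaves, these belong to one cluster $I_i$, and the component lies in $B_i$. In that case move the ends of the adjacent long edges to $c_i$. Otherwise move them to the top vertex of the component. By~\eqref{flat}, all these moves cost a factor at most $2$.

We now sum over the inside of a component, given its leaf set $A$ and its $o$ labelled long edges leading to children. Let $\eta=Cn^5r^2$.
\begin{itemize}
\item If $A=\emptyset$, then $o\ge2$. There are at most $(2n)^{o-2}$ shapes, each with $o-2$ small edges. So the sum is at most $\eta^{o-2}$, for a given position of the top vertex.
\item If $\emptyset\ne A\subset I_i$, the sum is at most $\eta^oW_i(A)$. To see this, keep only the constraint that the vertices lie in $B_i$, and remove the $o$ long edges one at a time. Each was attached to a vertex inserted in one of at most $4n$ places. By~\eqref{3G}, summing this vertex over $B_i$ gives a factor at most $C(n^2r)^2$.
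\end{itemize}
Hence $M_{H_{j-1}}(\bx)\le2\sum_y\Psi(w)_y(\{1,\dots,m\})$, where $w=H*\Psi(w)$ and
$$\Psi(w)_y=\sum_i\mathbf 1\{y=c_i\}\,W_i\,e^{\eta w_y}+\sum_{o\ge2}\frac{\eta^{o-2}}{o!}\,w_y^o.$$

\emph{Step 2: return to binary diagrams.} Let $\psi_y=\sum_i\mathbf 1\{y=c_i\}W_i$, and let $U$ solve $U=H*\big(\psi+\frac12(1+\frac1n)U^2\big)$. By~\eqref{flat}, $U_y\preceq CU_{y'}$ when $|y-y'|\le\rho$. Since $H\ge c\rho^{-6}$ on $B(0,\rho)$, it follows that
$$U_y^2\preceq C\rho^{-2}U_y,\qquad W_i\preceq C\rho^6U_{c_i}.$$
Consequently,
$$\sum_{o\ge3}\frac{\eta^{o-2}}{o!}U^o\preceq C\eta\rho^{-2}U^2,\qquad W_i\,(e^{\eta U_{c_i}}-1)\preceq C\eta\rho^6U_{c_i}^2\preceq C\eta\rho^{-2}\sum_{y\in B(c_i,\rho)}U_y^2.$$
Note that $Cn\eta\rho^{-2}\le1/(2n)$. So for $\chi=H(z-\cdot)$ with any $z$, and also for $\chi=1$,
$$\sum_y\chi(y)\,\Psi(U)_y\preceq\sum_y\chi(y)\big(\psi_y+\tfrac12(1+\tfrac1n)U_y^2\big).$$
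The first choice shows that $U$ is a supersolution, so $w\preceq U$. The second choice, after expanding $U$ in diagrams, gives
\begin{equation}\label{multi}
M_{H_{j-1}}(\bx)\le2e\sum_{l_1,\dots,l_k\ge1}M_H(c_1^{l_1},\dots,c_k^{l_k})\prod_i\frac{(W_i^{l_i})(I_i)}{l_i!}.
\end{equation}
Here $c_i^{l_i}$ means that $c_i$ is repeated $l_i$ times.

\emph{Step 3: repeated centers.} Two diagrams inside $B_i$ can be joined through a new top vertex in $B_i$. The two new edges, summed over this vertex, have weight at least $c(n^2r)^{8-12}$. Hence $W_i^2\preceq C(n^2r)^4W_i$. By Lemma~\ref{lem.leaf}, each repetition of a center multiplies $M_H$ by at most $Cn\rho^{-4}$. So each repetition in~\eqref{multi} brings a factor at most $Cn^9(r/\rho)^4\le1/(2n)$. The sum is thus at most $(1+1/n)^k\le e$ times its first term.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.main}}
Let $j_*$ be the first index with $r_{j_*}\ge R$, so that $Kj_*\le\log R+2K$. For $j<j_*$, define $Z^{(j)}_m$ like $Z_m(R)$, but with the kernel $H_j$. At level $j_*$ there is only one cluster, and we set $Z_m^{(j_*)}=\mathbf 1\{m=1\}$. Let $F(s)=s+\sum_{i=2}^na_is^i$. Square the bound of Lemma~\ref{lem.factor}. Then sum over the partition of the indices, over the centers, and over the positions relative to the centers. This yields, for $m\le n$ and $1\le j\le j_*$,
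\begin{equation}\label{compose}
Z_m^{(j-1)}\le C\sum_kZ_k^{(j)}\,[s^m]F(s)^k.
\end{equation}
We claim that for $\sqrt n<m\le n$,
\begin{equation}\label{sigma}
\Sigma_m:=\sum_k\frac{k!\,\zeta^k}{m!\,\zeta^m}\,[s^m]F(s)^k\le n^2e^{a_2/\zeta}.
\end{equation}

Consider the terms of $F^k$ in which $k_i$ factors have degree $i$. We have
$$\frac{k!}{k_1!}\le k^{\sum_{i\ge2}k_i},\qquad\frac{m!}{k!}\ge\prod_{i\ge2}\big((k+1)\cdots(k+i-1)\big)^{k_i}.$$
So these terms contribute at most
$$\prod_{i\ge2}\frac{b_i^{k_i}}{k_i!},\qquad\text{where}\quad b_i=\frac{k\,a_i\,\zeta^{1-i}}{(k+1)\cdots(k+i-1)}.$$
Clearly $b_2\le a_2/\zeta$. By Proposition~\ref{prop.block}, for $n$ large,
$$b_i\le k^{2-i}n^{(i-1)/9}\quad\text{if }i<n^{1/10},\qquad b_i\le2\zeta\,(\zeta_0/\zeta)^i\quad\text{if }i\ge n^{1/10}.$$
If $k\ge n^{1/3}$, then $\sum_{i\ge3}b_i\le1$. Each such $k$ therefore contributes at most $e^{1+a_2/\zeta}$. If $k<n^{1/3}$, the factors of degree below $n^{1/10}$ have total degree at most $n^{13/30}\le m/2$. There are at most $n^k$ choices of $(k_i)$. So all these $k$ together contribute at most $\exp(Cn^{13/30}\log n)\,(\zeta_0/\zeta)^{m/2}\le1$. This proves~\eqref{sigma}.

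Let $\Theta_j=\max_{m\le n}Z_m^{(j)}/(m!\,\zeta^m)$. Use~\eqref{crude} for $m\le\sqrt n$, and~\eqref{compose} with~\eqref{sigma} for larger $m$. Since $\log n=o(K)$, we obtain
$$\Theta_{j-1}\le\max\Big\{e^{C\sqrt n\log n},\ e^{(1+9\eps)\gamma K/\zeta}\,\Theta_j\Big\}.$$
Iterating from $\Theta_{j_*}=1/\zeta$ gives $\Theta_0\le e^{o(n)}R^{(1+9\eps)\gamma/\zeta}$. Together with~\eqref{shift}, this concludes the proof.\hfill$\square$

\section{Lower bounds on diagrams}\label{sec.lower}
In this section all diagrams use the kernel $G$. The first lemma builds a dense cloud, and the second builds a hierarchical cluster.

\begin{lemma}\label{lem.cloud}
For every $\lambda>\lambda_*$, there exist $k\ge2$ and $A\ge1$ with the following property. Let $T(\bx)$ be the total weight of the diagrams with $m$ leaves whose vertices lie in $B(0,AL)$ at mutual distances at least $L/m$. Then, as $m\to\infty$ with $m\equiv1\pmod k$, and uniformly in $L\ge m^2$,
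$$\sum_{\bx}T(\bx)^2\ge L^8\,(m!)^2\,(\lambda+o(1))^{-2m}.$$
\end{lemma}
\begin{proof}
Take $\lambda'\in(\lambda_*,\lambda)$. Choose a continuous, compactly supported $\varphi\ge0$ with $\|\varphi\|_2=1$ and $\lambda'\int u\varphi>\lambda_*\|u\|_2$. By Theorem~\ref{thm.pde}$(ii)$, the terms $v_k$ of $v[\varphi]$ satisfy $\sum_k\lambda'^kv_k=\infty$ everywhere. Let $c_0$ be the value of $G$ at distance $2$. We can then fix $k\ge2$ with
$$c_0\int_{|z|\le1}v_k(z)\,dz>\lambda^{-k}.$$
By monotone convergence, this stays true for large $A$ when $G$ is replaced by $G\wedge A$, and all integration variables in $v_k$ are restricted to $\{|x|\le A\}$.

Let $m=jk+1$ and $\varphi_L=L^{-4}\varphi(\cdot/L)$. Consider the diagrams made of a path $z_1,\dots,z_j$ in $B(0,L)$ starting at the top, with a subdiagram of $k$ leaves attached to each $z_i$, and one more leaf attached to $z_j$. This decomposition is unique, and the labels can be distributed in $m!/(k!)^j$ ways.

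To bound $\langle\varphi_L^{\otimes m},T\rangle/m!$ from below, we sum over these blocks one after the other. Each edge of the path weighs at least $c_0L^{-6}$. A block with its incoming edge thus gives a Riemann sum for the truncated version of $c_0\int_{|z|\le1}v_k$. The integrand is bounded. The separation constraint excludes a fraction $O(m^{-7})$ of the positions, wherever the earlier vertices are. So each block gives at least $\lambda^{-k}$ for $m$ large. The first block has no incoming edge, which gains a factor $cL^6$, and the last leaf gives $cL^{-2}$. Hence
$$\langle\varphi_L^{\otimes m},T\rangle\ge cL^4\,m!\,\lambda^{-m}.$$
We conclude by the Cauchy--Schwarz inequality, since $\|\varphi_L\|_2\to1$.
\end{proof}

\begin{lemma}\label{lem.forest}
Fix $i\ge1$ and $\delta\in(0,1/4)$. Let $T'$ be the total weight of the diagrams with $i$ leaves whose vertices lie in $B(0,R^{1-\delta})$ at mutual distances at least $R^\delta$. For $R$ large,
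$$\frac1{i!}\sum_{x_2,\dots,x_i}T'(0,x_2,\dots,x_i)^2\ge\big((1-3\delta)\gamma\log R\big)^{i-1}.$$
\end{lemma}
\begin{proof}
Let $\ell=\log R$. Choose a labelled binary tree, and an ordering of its internal vertices in which parents come before children. There are $i!\,(i-1)!/2^{i-1}$ choices. Represent each subtree by its leaf of smallest label. To the $j$-th internal vertex, associate the difference $y_j$ between the representatives of its two subtrees. The vectors $y_1,\dots,y_{i-1}$ parametrize the tuples with $x_1=0$.

Require that the numbers $\log|y_j|$ lie in $[\delta\ell+\sqrt\ell,\,(1-\delta)\ell-\sqrt\ell]$, and decrease by at least $\sqrt\ell$ at each step. Different choices of ordered tree then give disjoint sets of tuples. Place the $j$-th vertex at distance between $|y_j|/\ell$ and $\ell|y_j|$ from both representatives. These diagrams are counted in $T'$, and their total weight is $(1-o(1))\prod_jG*G(y_j)$ as $R\to\infty$. By~\eqref{bubble}, the sum of its square over the $y_j$ is asymptotic to $(2\gamma(1-2\delta)\ell)^{i-1}/(i-1)!$.
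\end{proof}

\section{Proofs of Theorems~\ref{thm.main} and~\ref{thm.infinite}, and of Corollary~\ref{cor.perco}}\label{sec.end}
Write $(X)_n=X(X-1)\cdots(X-n+1)$. If $X$ counts the points common to two independent copies of a set $\cR$, then $\E(X)_n=\sum_\bx\PP(\bx\subset\cR)^2$, the sum being over tuples of distinct points. For integers $X\ge1$ we have
$$(X)_n\le X^n\le e^{o(n)}(X-1)_n+n^{3n/2}.$$
So it suffices to estimate factorial moments, and we may discard the origin in upper bounds.

We pass from moments to tails with the following form of a result of Plachky and Steinebach~\cite{PS}. Let $Y_\ell\ge0$ satisfy $\ell^{-1}\log\E Y_\ell^{\alpha\ell}\to\Lambda(\alpha)$ for all $\alpha>0$, where $\Lambda$ is $C^1$ and strictly convex. Then
\begin{equation}\label{tauber}
\lim_{\ell\to\infty}\frac1\ell\log\PP\big(Y_\ell>e^{\Lambda'(\alpha)}\big)=\Lambda(\alpha)-\alpha\Lambda'(\alpha).
\end{equation}
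Indeed, the upper bound is Markov's inequality. For the lower bound, bias the law by $Y_\ell^{\alpha'\ell}$ with $\alpha'>\alpha$. Then $\log Y_\ell\to\Lambda'(\alpha')$ in probability, and we let $\alpha'\downarrow\alpha$. By monotonicity of $L^p$ norms, it is enough below to treat integer moments, along an arithmetic progression.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $X=|\cR_c\cap\widetilde\cR_c|$. Each term of $M^0_{G_1}(\bx)$ is an unrooted tree with leaves $0,x_1,\dots,x_n$. It has an edge of length at least $\max_i|x_i|/(2n)$. Placing a top vertex on this edge gives a diagram on $(0,\bx)$, from which the unrooted tree can be recovered. Since $G_1*G_1(x)\ge c|x|^2G_1(x)$, we get
$$M^0_{G_1}(\bx)\le Cn^2\big(\max_i|x_i|\big)^{-2}M_{G_1}(0,\bx).$$
By Lemma~\ref{lem.upper},
\begin{equation}\label{final}
\E(X-1)_n\le Cn^4\,((1+\eps)q)^{2n}\,(n+1)!\sum_{i\ge1}2^{-4i}Z_{n+1}(2^i).
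\end{equation}
The terms with $i>n^2$ have a bounded sum, by~\eqref{crude}. For the others we use Proposition~\ref{prop.main}, where $(1+9\eps)\gamma/\zeta<1$ because $\gamma\lambda_*^2=4/5$. Letting $\zeta\downarrow\zeta_0$ and then $\eps\downarrow0$ gives
$$\E X^n\le(n!)^2\,(q/\lambda_*+o(1))^{2n}.$$

For the converse, apply Lemma~\ref{lem.cloud} with $m=n$ and $L=n^2$. Then apply Lemma~\ref{lem.lower} in the ball $B(0,AL)$, starting both walks from one point $z$ with $2AL\le|z|\le4AL$. This gives $\E X^n\ge(n!)^2(q/\lambda-o(1))^{2n}$ for every $\lambda>\lambda_*$ and $n\equiv1\pmod k$.

Since $q/\lambda_*=2/\kappa$, the variables $Y_\ell=\kappa^2X/\ell^2$ satisfy the hypothesis of~\eqref{tauber} with $\Lambda(\alpha)=2\alpha\log(2\alpha/e)$. Taking $\alpha=1/2$ and $\ell=\kappa\sqrt t$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.perco}]
Let $\tau(x)=\PP(0\leftrightarrow x)$. The tree-graph inequality~\cite{AN} states that $\PP(\bx\subset\mathcal C_0)\le M^0_\tau(\bx)$. By~\eqref{dom}, $\tau\le AG_1$ for $N$ large. So~\eqref{final} holds with $A^2$ in place of $q$, and we conclude by Markov's inequality.
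\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.infinite}]
Let $X=|\cR_\infty\cap\widetilde\cR_\infty\cap B(0,R)|$, $\ell=\log R$, and $n\sim\alpha\ell$. Use Lemma~\ref{lem.upper} and Proposition~\ref{prop.main} with $\zeta=\xi/\lambda_*^2$, and let $\eps\downarrow0$. This gives
\begin{equation}\label{upinf}
\E X^n\le e^{o(n)}\,(n!)^2\,(2/\kappa)^{2n}\inf_{\xi\ge1}\xi^ne^{4\ell/(5\xi)}.
\end{equation}

For the lower bound, fix $\lambda>\lambda_*$, $\beta\in(0,1)$ and a small $\delta>0$. Take a cloud from Lemma~\ref{lem.cloud}, with $L=R/(2A)$ and $m\sim\beta n$ leaves. Replace each leaf by a translate of a diagram from Lemma~\ref{lem.forest} with at most $i_0$ leaves, so that there are $n$ leaves in total. The leaf of smallest label of each such cluster takes the position of the old leaf.

Since $R^{1-\delta}=o(L/m)$, this changes each edge of the cloud by a factor $1+o(1)$, and the clusters can be read off from the $n$-tuple. All vertices lie in $B(0,R)$, at mutual distances at least $R^\delta\ge n$. So Lemma~\ref{lem.lower} applies, and its factor $R^{-8}$ in the squared probability cancels the factor $L^8$ of Lemma~\ref{lem.cloud}. We obtain
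$$\E(X)_n\ge e^{-o(n)}\,q^{2n}\,n!\,m!\,\lambda^{-2m}\,\big((1-3\delta)\gamma\ell\big)^{n-m}\,\mathcal N,$$
where $\mathcal N$ counts the compositions of $n$ into $m$ parts of size at most $i_0$. For $i_0$ large, $\mathcal N\ge\binom nme^{-\delta n}$, as one sees by truncating the geometric law of the parts. Letting $\delta\downarrow0$ and $\lambda\downarrow\lambda_*$,
$$\E X^n\ge e^{-o(n)}\,(n!)^2\,(2/\kappa)^{2n}\,\frac{(4\ell/5)^{n-m}}{(n-m)!}.$$
Optimize over $\beta$. The last factor becomes $e^{4\ell/5}$ if $\alpha\ge4/5$, and $(4e/(5\alpha))^n$ if $\alpha\le4/5$, up to $e^{o(n)}$. This matches~\eqref{upinf}.

Thus $Y_\ell=\kappa^2X/\ell^2$ satisfies the hypothesis of~\eqref{tauber} with
$$\Lambda(\alpha)=\begin{cases}\alpha\log\dfrac{16\alpha}{5e}&\text{if }\alpha\le4/5,\\[6pt]2\alpha\log\dfrac{2\alpha}e+\dfrac45&\text{if }\alpha\ge4/5.\end{cases}$$
The equation $e^{\Lambda'(\alpha)}=y^2$ gives $\alpha=5y^2/16$ when $y\le8/5$, and $\alpha=y/2$ when $y\ge8/5$. Substituting in~\eqref{tauber} proves the theorem.
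\end{proof}

\end{document}
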